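\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\prob}[1]{\textsc{#1}}
\newcommand{\cc}[1]{\textnormal{\textbf{#1}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{The optimal uniform gap at location 1\\ for hard constraint satisfaction problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jonsson, Krokhin and Kuivinen proved that every constraint language satisfying the algebraic condition for \cc{NP}-hardness has a hard gap at location~1: for some $\epsilon>0$, it is \cc{NP}-hard to distinguish satisfiable instances from instances in which every assignment violates an $\epsilon$-fraction of the constraints. Their $\epsilon$ is unspecified and depends on the language. We prove that on a $d$-element domain one can always take
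\[
\epsilon=\frac{1}{2^{d-1}+O(2^{0.9d})},
\]
whatever the number and the arities of the relations. This is optimal, including the leading constant: for each $d\ge 8$ there is an \cc{NP}-hard language whose satisfiable instances can be solved in polynomial time up to a $1/(2^{d-1}+1)$-fraction of the constraints. The gap holds when each variable occurs in at most $2^{O(d)}$ constraints, and this bound cannot be replaced by $2^{o(d)}$ unless $\cc{P}=\cc{NP}$. For languages containing all constants we obtain the much wider gap $2^{-O(\log^2 d)}$.
\end{abstract}

\section{Introduction}

By the PCP theorem~\cite{ALMSS,AS}, it is \cc{NP}-hard to tell a satisfiable 3-CNF formula from one in which every assignment falsifies a constant fraction of the clauses. H\r{a}stad~\cite{Has} showed that any fraction below $1/8$ will do, and that value is best possible. A gap of this kind is now known for every \cc{NP}-hard constraint satisfaction problem over a finite domain. In this paper we determine how narrow it can be.

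Let $D$ be a set with $d$ elements. A \emph{constraint language} is a finite set $\Gamma$ of relations on $D$.

\begin{definition}[\prob{CSP}$(\Gamma)$ and \prob{Max CSP}$(\Gamma)$]
An \emph{instance} $I$ over $\Gamma$ consists of a set $V$ of variables and a multiset of \emph{constraints} $(R,s)$, where $R\in\Gamma$ and $s$ is a tuple of variables whose length is the arity of $R$. We write $|I|$ for the number of constraints. An assignment $h:V\to D$ \emph{satisfies} $(R,s)$ if $h(s)\in R$, and it is a \emph{solution} if it satisfies all constraints. \prob{CSP}$(\Gamma)$ asks whether a solution exists, and \prob{Max CSP}$(\Gamma)$ asks for an assignment satisfying as many constraints as possible.
\end{definition}

As in~\cite{JKK}, a variable may be repeated within a constraint, and the suffix ``-$k$'' restricts a problem to instances in which each variable has at most $k$ occurrences, counted with multiplicity. The next definition attaches a width to a notion of Petrank~\cite{Pet}.

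\begin{definition}[Hard gap at location 1]
\prob{Max CSP}$(\Gamma)$-$k$ has a \emph{hard gap of width $\epsilon$ at location 1} if there is a polynomial-time reduction from an \cc{NP}-complete problem that maps \textsc{Yes} instances to satisfiable instances, and \textsc{No} instances to non-empty instances in which every assignment violates at least an $\epsilon$-fraction of the constraints.
\end{definition}

We call $\Gamma$ \emph{hard} if it has no cyclic polymorphism (see Section~\ref{sec:alg}). Hard languages have an \cc{NP}-complete \prob{CSP}~\cite{BJK,BK}, and all other languages have a \prob{CSP} in \cc{P} by the dichotomy theorem of Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk20}. Jonsson, Krokhin and Kuivinen~\cite{JKK} proved that for every hard $\Gamma$ there are $\epsilon>0$ and $k$ such that \prob{Max CSP}$(\Gamma)$-$k$ has a hard gap of width $\epsilon$ at location~1. The Boolean case without the occurrence bound is due to Khanna et al.~\cite{KSTW}. The constants in~\cite{JKK} depend on the lengths of certain primitive positive definitions in $\Gamma$, and that paper ends by asking about both of them.

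Later work on the width has mostly concerned particular classes of predicates; see, e.g., Bhangale, Khot and Minzer~\cite{BKM}. Raghavendra's theorem~\cite{Rag} gives optimal thresholds for all languages from the Unique Games Conjecture, of which a proof has recently been announced~\cite{OAI}, but it does not apply at location~1. For the decision problem, Ne\v{s}et\v{r}il, Siggers and Z\'adori~\cite{NSZ} gave explicit occurrence bounds in terms of the language, addressing a conjecture of Feder, Hell and Huang~\cite{FHH}. We know of no earlier bound on the width in terms of $d$ alone. An easy one is $d^{-O(d^3)}$: take the indicator problem~\cite{JCG} for ternary polymorphisms, and keep one constraint for each operation that has to be excluded. Our first result gives the right answer.

\medskip\noindent
\textbf{Result A (A uniform gap at location 1):} There is an absolute constant $C$ with the following property. Let $\Gamma$ be a hard constraint language on $d$ elements with maximum arity $r$. Then \prob{Max CSP}$(\Gamma)$-$k$ has a hard gap of width $\epsilon$ at location~1, where
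\[
\epsilon=\frac{1}{2^{d-1}+C\,2^{0.9d}}\qquad\text{and}\qquad k\le r\,2^{Cd}.
\]
If $\Gamma$ contains all singleton unary relations, then this holds with $\epsilon=2^{-C\log^2 d}$ and $k\le r\,2^{C\log^2 d}$.

\medskip
The reductions are deterministic and rely on no conjecture. Note that the width does not depend on $r$. There is no conflict with the fact that a random assignment falsifies a clause of $r$ distinct variables with probability $2^{-r}$, since $r$-SAT with repeated variables contains 3-SAT. Our second result shows that Result~A is sharp.

\medskip\noindent
\textbf{Result B (Optimality):} For every $d\ge8$ there is a hard language $\Gamma$ on $d$ elements and a polynomial-time algorithm which, given a satisfiable instance over $\Gamma$, finds an assignment violating at most a $1/(2^{d-1}+1)$-fraction of the constraints. There is also a hard language $\Gamma'$ on $d$ elements such that \prob{CSP}$(\Gamma')$-$k$ is in \cc{P} for some $k=\Omega(2^{d/2}/d)$.

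\medskip
Suppose that $\cc{P}\ne\cc{NP}$, and let $\epsilon(d)$ be the supremum of the widths that are achieved by every \cc{NP}-hard language on $d$ elements. For $d\ge 8$, the two results give
\[
2^{d-1}+1\;\le\;1/\epsilon(d)\;\le\;2^{d-1}+O(2^{0.9d}).
\]

The proof of Result~A considers the relations of arity at most three that have short definitions in $\Gamma$. If these form a hard language, then there is a small reduction. If they do not, then they have cyclic polymorphisms, although $\Gamma$ has none, and we draw two conclusions from this. One is a Helly-type theorem: in the presence of constants, an unsatisfiable instance has an unsatisfiable subinstance of quasi-polynomial size. The other is that the short definitions leave at most $2^{d-1}$ ways to interpret the constants of their core. Each unwanted interpretation is then excluded at the price of about one constraint.

The Helly-type theorem builds on the absorption theory of Barto and Kozik~\cite{BK} and on Zhuk's strong subuniverses~\cite{Zhuk21,Zhuk24}. We need a loss of $2^{o(d)}$, and we cannot assume that the constraints themselves have a cyclic polymorphism. For both reasons we do not use the recent uniform algorithms of Zhuk~\cite{Zhuk26} and Bodirsky~\cite{Bod}, whose costs are $N^{O(d)}$ and $d^{O(d)}N^{O(1)}$ on inputs of size $N$.

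The paper is organised as follows. Section~\ref{sec:prel} gives the algebraic background and the basic reduction. Results~A and~B are proved in Sections~\ref{sec:A} and~\ref{sec:B}, and Section~\ref{sec:concl} lists some open problems. Logarithms are to base~2, and all constants hidden in $O(\cdot)$ are absolute.

\section{Preliminaries}\label{sec:prel}

\subsection{Definitions and Results from Universal Algebra}\label{sec:alg}

Let $\Delta$ be a set of relations on $D$. A \emph{polymorphism} of $\Delta$ is an operation $f:D^m\to D$ that preserves every relation of $\Delta$ when applied coordinatewise. The unary polymorphisms are the \emph{endomorphisms}, and they form the set $\End(\Delta)$. A \emph{pp-definition} uses conjunction, existential quantification and equality. Polymorphisms of $\Delta$ preserve all relations pp-definable from $\Delta$. A \emph{singleton} is a unary relation $\{a\}$.

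An operation $f$ is \emph{idempotent} if $f(x,\dots,x)=x$. It is \emph{cyclic} if $m\ge2$ and $f(x_1,\dots,x_m)=f(x_2,\dots,x_m,x_1)$. We say that $\Delta$ is \emph{Taylor} if it has a cyclic polymorphism, and \emph{hard} otherwise. Adding relations to a hard set leaves it hard.

\begin{theorem}[\cite{BJ,BK}]\label{th:cyc}
For an idempotent algebra on a finite set $A$, exactly one of the following holds.
\begin{enumerate}
\item There are a set $B\subseteq A$, closed under the operations, and a surjection $\phi:B\to\{0,1\}$, such that every term operation $f$ has a coordinate $i$ with $\phi(f(x_1,\dots,x_m))=\phi(x_i)$ for all $x_1,\dots,x_m\in B$.
\item There is a cyclic term operation of every prime arity greater than $|A|$.
\end{enumerate}
\end{theorem}

Clearly, a cyclic term operation of any arity rules out the first case.

Let $\rho$ be an endomorphism of $\Delta$ whose image $A$ is as small as possible. After replacing $\rho$ by a power, we may assume that it is the identity on $A$. We call $\rho$ a \emph{core retraction}, and $\Delta|_A$ a \emph{core} of $\Delta$. Every endomorphism of $\Delta|_A$ is an automorphism. Hence, if $f$ is a polymorphism of $\Delta$, then $g(x)=\rho(f(x,\dots,x))$ is an automorphism of $\Delta|_A$, and
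\begin{equation}\label{eq:core}
g^{-1}\circ\rho\circ f\ \text{ restricts to an idempotent polymorphism of }\Delta|_A .
\end{equation}
It follows that $\Delta$ is hard if and only if the idempotent polymorphisms of its core fall into the first case of Theorem~\ref{th:cyc}. This is the hypothesis used in~\cite{JKK}.

The \emph{indicator instance} $\I_m(\Delta)$ has variable set $D^m$. For each $R\in\Delta$ and each choice of $m$ tuples from $R$, it has a constraint with relation $R$ on the columns of the matrix whose rows are these tuples. Its solutions are the $m$-ary polymorphisms. The constraints of $\I_1(\Delta)$ are the pairs $(R,s)$ with $s\in R$, and we call them \emph{canonical}. For a map $h$ on the variables of an instance $I$, let $h(I)$ consist of the constraints $(R,h(s))$ with $(R,s)$ in $I$. Thus $g$ satisfies $h(I)$ if and only if $g\circ h$ satisfies $I$. If $h$ is a solution of $I$, then all constraints in $h(I)$ are canonical.

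\subsection{Reduction Techniques}\label{sec:red}

Let $T=\{(1,0,0),(0,1,0),(0,0,1)\}$. The only polymorphisms of $T$ are the projections. By~\cite{JKK}, we can therefore fix integers $q$ and $k_0$ such that \prob{Max CSP}$(\{T\})$-$k_0$ has a hard gap of width $1/q$ at location~1.

A relation $U\subseteq D^3$ is \emph{complete} if it contains $(b,a,a)$, $(a,b,a)$ and $(a,a,b)$ for some $a,b\in D$. It is \emph{sound} if $\phi(U)\subseteq T$ for some $\phi:D\to\{0,1\}$.

\begin{definition}[Gadget]
Let $W$ be an instance over $\Gamma$ with variable set $Z$, the \emph{parameters}. Let $I$ be an instance over $\Gamma$ whose variables include $Z$ and three further variables, the \emph{outputs}. For $e:Z\to D$, let $U_e$ be the set of triples of values taken by the outputs in the solutions of $I$ that extend $e$. The pair $(W,I)$ is a \emph{gadget} for $\Gamma$ if
\begin{itemize}
\item[(G1)] $U_e$ is complete for some solution $e$ of $W$, and
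\item[(G2)] $U_e$ is sound for every solution $e$ of $W$.
\end{itemize}
\end{definition}

We will twice turn constants into parameters. Let $t:X\to D$ be injective, where $X$ is a set of new variables, and let $(W,I)$ be a gadget for $\Gamma\cup\{\{t(z)\}\mid z\in X\}$. Add $X$ to the parameters, identify each variable that carries a constraint $\{t(z)\}$ with $z$, and delete these constraints. We call this \emph{unpinning}. It is well defined, because by (G1) and (G2) no variable carries two different singletons and no output carries any. The result is a pair of instances over $\Gamma$ which satisfies (G1) and (G2) when $e$ ranges only over the solutions of $W$ that extend $t$.

The next lemma is the only place where approximation appears in the proof of Result~A. To bound occurrences, we split variables and sample constraints, as in Trevisan~\cite{Tre}. The sampling is derandomised by combining an expander with a sample of constant size, in the spirit of Nisan and Zuckerman~\cite{NZ}.

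\begin{lemma}\label{lem:gadget}
Let $\Gamma$ have maximum arity $r$ and a gadget $(W,I)$, and put $\omega=|W|+q|I|$. Then \prob{Max CSP}$(\Gamma)$-$k$ has a hard gap of width $1/(\omega+1)$ at location~1, for some $k\le r\,(d\omega)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $e^*,a,b$ witness (G1). Identifying parameters on which $e^*$ agrees preserves (G1) and (G2), so we may assume that $Z=\{z_1,\dots,z_s\}$ with $s\le d$. Put $\delta=1/(2\omega+2)$ and $\lambda=\delta/(qd^2)$. For $e\in D^s$ and $u\in D^3$, define
\[
F(e,u)=\begin{cases}
1&\text{if $e$ is not a solution of $W$,}\\
q&\text{if $e$ is a solution of $W$ and $u\notin U_e$,}\\
0&\text{otherwise.}
\end{cases}
\]

Take an instance of \prob{Max CSP}$(\{T\})$-$k_0$, and call its constraints \emph{clauses}. By taking disjoint copies, we may assume that the number $N$ of clauses is a square. There is an explicit 8-regular multigraph on $[N]$ whose random walk has all non-trivial eigenvalues at most $5\sqrt2/8$ in absolute value~\cite[Section~8]{HLW}. A power of it is $M$-regular with eigenvalue bound $\lambda$, where $M=\lambda^{-O(1)}$ does not depend on $N$. Write $j[y]$ for the $y$th neighbour of $j$.

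There is a multiset $Y$ of $\lceil (q/\delta)^2(sM+3)\ln d\rceil$ elements of $[M]^s$ with the following property. For all $\chi_1,\dots,\chi_s:[M]\to D$ and all $u\in D^3$, the average of $F((\chi_1(y_1),\dots,\chi_s(y_s)),u)$ over $y\in Y$ is at least its average over $y\in[M]^s$ minus $\delta$. Indeed, by Hoeffding's inequality, a random $Y$ fails each of these $d^{sM+3}$ requirements with probability at most $d^{-2(sM+3)}$. As $Y$ does not depend on the input, it can be built into the reduction.

The new instance has the original variables and variables $z_{i,v}$ for $i\in[s]$, $v\in[N]$. For each clause $j$ and each $y\in Y$, it has a \emph{block} consisting of one copy of $W$ and $q$ copies of $I$. In this block, $z_i$ is replaced by $z_{i,j[y_i]}$, the outputs are replaced by the variables of clause $j$, and all other variables are fresh. A block has $\omega$ constraints and a variable lies in at most $(M+k_0)|Y|$ blocks, which gives the bound on $k$.

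If the clauses are satisfiable, then we write $a$ for 0 and $b$ for 1, give $z_{i,v}$ the value $e^*(z_i)$, and extend this to a solution.

Now suppose that every Boolean assignment violates at least $N/q$ clauses, and let $h$ be any assignment to the new instance. Let $u_j$ be the triple of values that $h$ gives to clause $j$. For each fixed $e$ we have $\mathbb{E}_j F(e,u_j)\ge1$. This is clear if $e$ is not a solution of $W$. Otherwise, choose $\phi$ with $\phi(U_e)\subseteq T$, and note that $u_j\notin U_e$ whenever $\phi\circ h$ violates clause $j$.

Let $\mu_i$ be the distribution of $h(z_{i,v})$ for a uniform $v$, and let $\mu_{i,j}$ be its distribution for a random neighbour $v$ of $j$. The eigenvalue bound gives $\mathbb{E}_j|\mu_{i,j}(x)-\mu_i(x)|\le\lambda$ for every $x\in D$. So the total variation distance between $\prod_i\mu_{i,j}$ and $\prod_i\mu_i$ is at most $d^2\lambda$ on average over $j$. Since $0\le F\le q$, we get
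\[
\mathbb{E}_j\,\mathbb{E}_{e\sim\prod_i\mu_{i,j}}F(e,u_j)\ge 1-qd^2\lambda=1-\delta .
\]
In block $(j,y)$, the assignment $h$ violates at least $F(e,u_j)$ constraints, where $e_i=h(z_{i,j[y_i]})$. By the choice of $Y$, it violates on average at least $1-2\delta=\omega/(\omega+1)$ of the $\omega$ constraints in a block.
\end{proof}

\section{Result A: A Uniform Gap at Location 1}\label{sec:A}

By Lemma~\ref{lem:gadget}, Result~A is a consequence of the following theorem.

\begin{theorem}\label{th:main}
Every hard language $\Gamma$ on $d$ elements has a gadget $(W,I)$ with
\[
|W|\le2^{d-1}+O(2^{0.9d})\qquad\text{and}\qquad|I|=O(2^{0.9d}).
\]
If $\Gamma$ contains all singletons, then it has a gadget with $|W|+|I|=2^{O(\log^2d)}$.
\end{theorem}

The proof has five steps.
\begin{enumerate}
\item Lemmas~\ref{lem:sat} and~\ref{lem:hardphi} show that relations with short definitions can be enforced cheaply.
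\item Lemma~\ref{lem:strong} collects the algebraic facts that hold when these relations are Taylor.
\item Theorem~\ref{th:helly} is the Helly-type theorem. It settles the case of languages with all singletons.
\item Lemma~\ref{lem:count} bounds the number of interpretations of the constants.
\item Proposition~\ref{prop:key} either finds a small gadget or reduces this number drastically. In the latter case we finish by adding constants.
\end{enumerate}

\subsection{Short Definitions}

\begin{definition}[$\Phi_L(\Gamma)$]
For an integer $L\ge1$, let $\Phi_L(\Gamma)$ be the least set $\Phi$ of relations of arity at most three with the following property: $\Phi$ contains every relation of arity at most three that has a pp-definition with at most $L$ atoms from $\Gamma$ and any number of atoms from $\Phi\cup\{=\}$.
\end{definition}

Unfolding these nested definitions may produce enormous formulas. However, they can all share their variables.

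\begin{lemma}\label{lem:sat}
For $m\in\{1,3\}$, there is a set $J_m$ of at most $3d^{12}L$ constraints of $\I_m(\Gamma)$ such that every solution $f:D^m\to D$ of $J_m$ is a polymorphism of $\Phi_L(\Gamma)$.
\end{lemma}

\begin{proof}
List $\Phi_L(\Gamma)$ so that each relation is defined from earlier ones, equality, and at most $L$ atoms from $\Gamma$. Start with $J=\emptyset$. As long as $J$ is not as required, let $U$ be the first relation that some solution $f$ of $J$ fails to preserve. Say $u_1,\dots,u_m\in U$ and $f(u_1,\dots,u_m)=u\notin U$.

For each $i$, choose values for all variables in the definition of $U$ that witness $u_i\in U$. Each variable thus receives an element of $D^m$, and each atom from $\Gamma$ becomes a constraint of $\I_m(\Gamma)$. Add these constraints to $J$. A solution $g$ of the enlarged set satisfies them, and it preserves equality and all relations earlier than $U$. Hence $g(u_1,\dots,u_m)\in U$, and in particular $g(u_1,\dots,u_m)\ne u$. So no sequence $(u_1,\dots,u_m,u)$ is used twice, and there are at most $3d^{12}$ such sequences.
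\end{proof}

\begin{lemma}\label{lem:hardphi}
If $\Phi_L(\Gamma)$ is hard, then $\Gamma$ has a gadget $(\emptyset,I)$ with $d$ parameters and $|I|\le3d^{12}L$.
\end{lemma}

\begin{proof}
Let $\Phi=\Phi_L(\Gamma)$ have core retraction $\rho$ with image $A$. Apply Theorem~\ref{th:cyc} to the idempotent polymorphisms of $\Phi|_A$ to obtain $B$ and $\phi$. Choose $a,b\in B$ with $\phi(a)=0$ and $\phi(b)=1$, and extend $\phi$ arbitrarily to $A$. Let $I=J_3$, with parameters $(x,x,x)$ for $x\in D$ and with outputs $(b,a,a)$, $(a,b,a)$, $(a,a,b)$. The three projections are solutions of $I$ that agree on the parameters, and they give (G1).

For (G2), let $f$ be a solution of $I$ extending $e$. Then $f$ is a polymorphism of $\Phi$, and the automorphism $g$ in~\eqref{eq:core} depends only on $e$. The operation in~\eqref{eq:core} acts on $B$ as a projection modulo $\phi$. Thus $\phi\circ g^{-1}\circ\rho$ maps $U_e$ into $T$.
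\end{proof}

\subsection{Strong Subuniverses}\label{sec:strong}

In this subsection, $\Phi$ is a Taylor set of relations of arity at most three. We assume that it contains all singletons, and all relations of arity at most three that are pp-definable from it. A \emph{subuniverse} is a non-empty unary relation in $\Phi$. For a binary relation $S$, we write $B+S$ for the set of all $y$ such that $(x,y)\in S$ for some $x\in B$, and $x+S$ for $\{x\}+S$. A relation is \emph{subdirect} in a product if it projects onto every factor.

Given sets $C_i\subseteq B_i$, a relation $R\subseteq B_1\times\dots\times B_m$ is \emph{essential} for the pairs $(C_i,B_i)$ if it misses $C_1\times\dots\times C_m$ but contains, for each $i$, a tuple $r^i$ with $r^i_j\in C_j$ for all $j\ne i$.

\begin{lemma}\label{lem:strong}
There is a set of pairs $(C,B)$ of subuniverses with $C\subseteq B$, called \emph{steps}, with the following properties. Write $C\unlhd B$ if $C$ is joined to $B$ by a possibly empty chain of steps.
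\begin{itemize}
\item[(S1)] If $C\unlhd B$, $S\in\Phi$ is binary and $C+S\ne\emptyset$, then $C+S\unlhd B+S$.
\item[(S2)] No ternary relation in $\Phi$ is essential for three steps.
\item[(S3)] Let $B,B'$ be subuniverses that are minimal with respect to $\unlhd$. If $S\in\Phi$ is subdirect in $B\times B'$ and connected as a bipartite graph, then $S=B\times B'$.
\end{itemize}
\end{lemma}

The ideas behind this lemma are known. Property (S3) is a version of the Absorption Theorem~\cite{BK}, centres and the doubling argument below are due to Zhuk~\cite{Zhuk20,Zhuk21}, Claim~1 uses an argument of Barto and Kazda~\cite{BKaz}, and the extremal choice of $c$ imitates minimal Taylor algebras~\cite{BBBKZ}. We give a full proof because all our subuniverses have to lie in $\Phi$.

\begin{proof}
Let $c$ be a cyclic polymorphism of $\Phi$, of arity $p$. It is idempotent. A pair of subuniverses $C\subseteq B$ is \emph{projective} if $c(x)\in C$ for every $x\in B^p$ that has an entry in $C$. Choose $c$ to have as many projective pairs as possible. A pair of subuniverses $(C,B)$ is \emph{central} if there are a subuniverse $E$ with no proper projective subuniverse, and a relation $S\subseteq B\times E$ in $\Phi$, such that $x+S\ne\emptyset$ for all $x\in B$ and $C=\{x\in B\mid x+S=E\}$. Projective and central pairs are called \emph{basic}.

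\smallskip\noindent
\textbf{Claim 1.} \emph{If a pair $N\subseteq E$ of subuniverses is not projective, then some binary relation $Q$, preserved by $c$, is essential for two copies of $(N,E)$.}

Let $X_0=(N\times E)\cup(E\times N)$. Suppose that a binary term operation $f$ of $c$ maps $X_0$ into $N$. Put $g(x_1,\dots,x_p)=f(x_1,f(x_2,\dots f(x_{p-1},x_p)\dots))$, and let $c'(x)$ be the result of applying $c$ to the values of $g$ on the $p$ cyclic shifts of $x$. Then $c'$ is a cyclic polymorphism for which $(N,E)$ is projective. Every pair $(C,B)$ that is projective for $c$ remains so for $c'$. Indeed, if $x\in B^p$ has an entry in $C$, then some shift places this entry at a variable that occurs in the term for $g$, and the value of $g$ on that shift lies in $C$. This contradicts the choice of $c$.

We can therefore take a minimal $X\subseteq X_0$ that no binary term operation maps into $N$. Each single point of $X_0$ is mapped into $N$ by a projection, so $X$ has two distinct points $\alpha,\beta$. Let $Q$ consist of the pairs $(f(\alpha),f(\beta))$, where $f$ ranges over the binary term operations mapping $X\setminus\{\alpha,\beta\}$ into $N$. This relation is as required.

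\smallskip\noindent
\textbf{Claim 2.} \emph{No relation of arity $m\ge3$ that is preserved by $c$ is essential for basic pairs.}

Let $t$ be the operation of arity $p^d$ obtained by composing $c$ along a complete $p$-ary tree of depth $d$. If $(C,B)$ is basic and $x\in B^{p^d}$ has at most one entry outside $C$, then $t(x)\in C$. For projective pairs, even a single entry in $C$ is enough. For a central pair, consider $y=c(x_1,\dots,x_p)$ with $x_1\in B$ and $x_2,\dots,x_p\in C$, and put $N=x_1+S$. Then $y+S\supseteq c(N,E,\dots,E)\supseteq N$. The last inclusion is proper unless $N=E$, because $E$ has no proper projective subuniverse. So the neighbourhoods grow along the path from the exceptional leaf to the root until they reach $E$.

Let $R$ be a counterexample, with pairs $(C_i,B_i)$ and tuples $r^i$. If some pair, say the first, is projective, then $t(r^2,r^1,\dots,r^1)$ lies in $\prod C_i$, a contradiction. So all pairs are central. We have $m<p^d$, since otherwise $t(r^1,\dots,r^{p^d})\in\prod C_i$. Hence we may take $m$ as large as possible.

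Let $S$ and $E$ witness that $(C_m,B_m)$ is central. Among the possible choices of $r^m$, take one for which $N=r^m_m+S$ is maximal. Then $N\ne E$, so Claim~1 gives a relation $Q$ for $(N,E)$. Define
\[
R^*=\{(x,z)\mid \text{there is $y$ with }(x,y)\in R\text{ and }N\cup\{z\}\subseteq y+S\}.
\]
This relation is preserved by $c$. If $(x,z)\in R^*$ and $x\in C_1\times\dots\times C_{m-1}$, then $z\in N$ by maximality. Let $\bar r^i$ be $r^i$ without its last entry. Then $R^*$ contains $(\bar r^m,z)$ for all $z\in N$, and $(\bar r^i,z)$ for all $i<m$ and $z\in E$. Now consider
\[
\{(x,x')\mid (x,z)\in R^*\text{ and }(x',z')\in R^*\text{ for some }(z,z')\in Q\}.
\]
This relation misses $(C_1\times\dots\times C_{m-1})^2$, and it contains $(\bar r^m,\bar r^i)$ and $(\bar r^i,\bar r^m)$ for all $i<m$. It is thus a counterexample of arity $2m-2>m$, which proves the claim.

\smallskip
Define the steps to be the pairs $(C+S,B+S)$, where $(C,B)$ is basic, $S\in\Phi$ is binary and $C+S\ne\emptyset$. Basic pairs are steps. Property (S1) holds because $\Phi$ is closed under composition of binary relations. If $R\in\Phi$ were essential for steps $(C_i+S_i,B_i+S_i)$, then
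\[
\{x\in B_1\times B_2\times B_3\mid\text{there is $y\in R$ with $(x_i,y_i)\in S_i$ for all $i$}\}
\]
would be essential for the basic pairs $(C_i,B_i)$. So (S2) follows from Claim~2.

For (S3), suppose that $S\ne B\times B'$. We first find $E\in\{B,B'\}$ and a proper subdirect $S'\subseteq B\times E$ in $\Phi$ in which any two elements of $B$ have a common neighbour. If $S$ does not qualify, then having a common $S$-neighbour is a proper, reflexive, symmetric and connected relation on $B$. We square it repeatedly and let $S'$ be the last proper relation obtained.

If all of $B$ has a common $S'$-neighbour, then these neighbours form a proper central subuniverse of $E$, a contradiction. Otherwise, let $\{x_1,\dots,x_m\}\subseteq B$ be a smallest set with no common neighbour, so that $m\ge3$. Let $S''$ consist of the pairs $(x,y)\in B^2$ such that $x,y,x_3,\dots,x_m$ have a common neighbour. Then $S''\in\Phi$ is reflexive, $x_3+S''=B$ and $(x_1,x_2)\notin S''$. So $B$ has a proper central subuniverse, again a contradiction.
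\end{proof}

\subsection{Languages with Constants}

Put $K(n,d)=\big((n+1)n^2d^2\big)^{\lceil\log(nd)\rceil}$. Note that in the next theorem $\Gamma$ itself need not be Taylor.

\begin{theorem}\label{th:helly}
Let $\Gamma$ contain all singletons, and suppose that $\Phi_L(\Gamma)$ is Taylor for some $L\ge K(n,d)$. If an instance over $\Gamma$ has at most $n$ variables and any $K(n,d)$ or fewer of its constraints have a common solution, then the instance is satisfiable.
\end{theorem}

\begin{proof}
We use the terminology of Section~\ref{sec:strong} for $\Phi=\Phi_L(\Gamma)$. A \emph{box} is a product $B=\prod_vB_v$ of subuniverses, one for each variable. Put $\|B\|=\sum_v(|B_v|-1)$. A box is \emph{$k$-consistent} if any $k$ or fewer constraints have a common solution in it. We prove the following statement:
\begin{quote}
Let $k\ge1$, $k_1=(n+1)k$ and $n^2d^2k_1\le L$. If $B$ is $n^2d^2k_1$-consistent, then there is a $k$-consistent box $B'$ with $\|B'\|\le\|B\|/2$.
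\end{quote}
The full box has $\|B\|<nd$. So $\lceil\log(nd)\rceil$ applications give a 1-consistent box with a single point, and this point is a solution.

\smallskip\noindent
\textbf{Step 1: Stabilising the binary projections.} For a set $J$ of constraints, let $R_J$ be the set of its solutions in $B$. Start with $J_0=\emptyset$. As long as adding at most $k_1$ constraints to $J_0$ changes some projection $\pr_{v,w}R_{J_0}$, where $v=w$ is allowed, add them. These projections have at most $n^2d^2$ elements in total, and by consistency they are still non-empty after $n^2d^2$ additions. So there are fewer than $n^2d^2$ additions, and at the end $|J_0|+k_1\le n^2d^2k_1\le L$.

Let $\RR=\{R_{J_0\cup J}\mid |J|\le k_1\}$. Its members are non-empty and have the same binary projections. By the definition of $\Phi_L(\Gamma)$,
\begin{itemize}
\item[($*$)] for each $R\in\RR$ and each box $C$, all projections of $R\cap C$ onto at most three coordinates lie in $\Phi$.
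\end{itemize}
After shrinking $B$, we may assume that the members of $\RR$ are subdirect in $B$.

\smallskip\noindent
\textbf{Step 2: Descending to minimal subuniverses.} Call a box $C$ \emph{nested} if $C_v\unlhd B_v$ for all $v$. We claim that a nested box which meets one member of $\RR$ meets all of them.

Suppose that $C$ meets $R'\in\RR$ and misses $R\in\RR$. Fix a chain of steps from each $C_v$ up to $B_v$. Move factors up their chains for as long as the box misses $R$, and call the result $C'$. At least three factors of $C'$ differ from those of $B$, because $C'$ meets $R'$ and $R'$ has the same binary projections as $R$. Move three such factors up by one step each, intersect with $R$, and project onto these three coordinates. The resulting relation is essential for three steps, contrary to ($*$) and (S2).

Now let $C$ be a minimal nested box that meets the members of $\RR$, and let $R\in\RR$. Pass from $B$ to $C$ by replacing one factor at a time. Suppose that $C''$ arises from $C'$ by replacing $B_w$ with $C_w$, and put $S=\pr_{w,v}(R\cap C')$. By (S1),
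\[
\pr_v(R\cap C'')=C_w+S\;\unlhd\;B_w+S=\pr_v(R\cap C').
\]
Hence $\pr_v(R\cap C)\unlhd B_v$, and the minimality of $C$ shows that $R\cap C$ is subdirect in $C$. Using this and the minimality of $C$ once more, we see that each $C_v$ is minimal with respect to $\unlhd$.

\smallskip\noindent
\textbf{Step 3: Passing to quotients.} We ignore the coordinates with $|C_v|=1$. For every other $v$, let $\theta_v$ be maximal among the equivalence relations on $C_v$ that lie in $\Phi$ and have at least two classes. Its classes are subuniverses. Put $Q_v=C_v/\theta_v$, and let $\bar R$ be the image of $R\cap C$ in $\prod Q_v$, for $R\in\RR$.

A \emph{fibre} of $\bar R$ is a non-empty subset obtained by prescribing the values of some coordinates. A coordinate $v$ is \emph{free} in a fibre if it takes every value in $Q_v$, and \emph{fixed} if it takes only one. We have:
\begin{itemize}
\item[($**$)] if $v$ and $w$ are free in a fibre, then its projection onto $(v,w)$ is either $Q_v\times Q_w$ or the graph of a bijection.
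\end{itemize}
To see this, let $S\subseteq C_v\times C_w$ be the preimage of the projection. It is subdirect, and it lies in $\Phi$ by ($*$). If $S$ is connected, then it is full by (S3). Otherwise, its components induce equivalence relations in $\Phi$ on $C_v$ and $C_w$. These have at least two classes and contain $\theta_v$ and $\theta_w$, so they are equal to $\theta_v$ and $\theta_w$. This proves ($**$). All coordinates are free in $\bar R$. By induction on the number of prescribed coordinates, ($**$) shows that in every fibre each coordinate is free or fixed.

Order the coordinates. As in the Mal'tsev algorithm of Bulatov and Dalmau~\cite{BD}, we consider the first position at which two tuples differ. Call $v$ a \emph{pivot} of $\bar R$ if two tuples of $\bar R$ first differ at $v$. The projection of $\bar R$ onto its pivots is injective, and we claim that it is onto the full product.

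Let $v$ be a pivot, and suppose inductively that the projection onto the set $X$ of earlier pivots is full. Then $v$ is free in the fibre over some $\xi\in\prod_{w\in X}Q_w$. Let $\xi'$ differ from $\xi$ only at $w$. Both $w$ and $v$ are free in the fibre over $\xi|_{X\setminus\{w\}}$, and the projection onto $(w,v)$ is not a bijection. By ($**$) it is full, so $v$ is free over $\xi'$. Changing one entry at a time, we find that $v$ is free over every $\xi$, and the claim follows.

There are two consequences. First, if $\bar R'\subsetneq\bar R$ with $R,R'\in\RR$, then the pivots of $\bar R'$ form a proper subset of those of $\bar R$, since the set of pivots determines the cardinality. Second, each coordinate $v$ of a uniformly random tuple of $\bar R$ is uniform on $Q_v$. Indeed, such a tuple is obtained by choosing the values of the pivots uniformly, one after another. By ($**$), at the moment when $v$ becomes fixed, its value is a bijective image of the value being chosen.

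\smallskip\noindent
\textbf{Step 4: Halving.} Start with $J=\emptyset$. As long as adding at most $k$ constraints to $J$ changes $\bar R_{J_0\cup J}$, add them. Each addition removes a pivot. So there are at most $n$ additions, and all the sets considered have at most $(n+1)k=k_1$ constraints. For the final $J$, every tuple $\xi\in\bar R_{J_0\cup J}$ gives a $k$-consistent box $B'$, whose factors are the classes $\xi_v$ and the ignored singletons. If $\xi$ is uniformly random, then the expectation of $|\xi_v|-1$ is $|C_v|/|Q_v|-1\le(|B_v|-1)/2$. Hence $\|B'\|\le\|B\|/2$ for some $\xi$.
\end{proof}

For the rest of this section, put
\[
K=K(d^3,d),\qquad K_1=4d^{12}K,\qquad K_2=d^3K_1 .
\]
All three numbers increase with $d$ and are $2^{O(\log^2d)}$. The next proposition is the second part of Theorem~\ref{th:main}.

\begin{proposition}\label{prop:const}
If $\Gamma$ is hard and contains all singletons, then it has a gadget $(\emptyset,I)$ with no parameters and with $|I|\le K_1$.
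\end{proposition}

\begin{proof}
If $\Phi_K(\Gamma)$ is hard, then take the gadget from Lemma~\ref{lem:hardphi}, and use $d$ singletons to fix its parameters at the values given by (G1).

Otherwise, Theorem~\ref{th:helly} applies with $n=d^3$. Apply Theorem~\ref{th:cyc} to the polymorphisms of $\Gamma$ to obtain $B$ and $\phi$, and choose $a,b\in B$ with $\phi(a)=0$ and $\phi(b)=1$. Take $(b,a,a)$, $(a,b,a)$, $(a,a,b)$ as outputs in $\I_3(\Gamma)$. In every solution, their values form a triple in $U=\{u\in B^3\mid\phi(u)\in T\}$. So for each $u\notin U$, the instance $\I_3(\Gamma)$ becomes unsatisfiable when singletons fix the outputs at $u$. By Theorem~\ref{th:helly}, at most $K$ constraints of $\I_3(\Gamma)$ are needed for this. Let $I$ be the union of these sets of constraints over all $u\notin U$. Then $|I|\le d^3K$. The relation defined on the outputs is sound because it lies in $U$, and complete because the projections solve $I$.
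\end{proof}

\subsection{Counting Endomorphisms}

The number $2^{d-1}$ comes from the following lemma.

\begin{lemma}\label{lem:group}
Let $G$ be a permutation group with $\ell$ orbits on a finite set $A$. Suppose that for every sufficiently large prime $p$ there is an idempotent cyclic operation $c$ of arity $p$ on $A$ that preserves the relation $G\subseteq A^A$. Then $|G|\le2^{|A|-\ell}$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. Each orbit is a projection of the relation $G$, so it is preserved by the operations $c$. The restriction of $G$ to an orbit therefore satisfies the hypothesis. If $\ell\ge2$, then we multiply the bounds for these restrictions.

Let $G$ be transitive. If the point stabilisers are trivial, then $|G|=|A|\le2^{|A|-1}$. Otherwise, choose $a,b$ such that the stabiliser of $a$ moves $b$, and consider the digraph $O=\{(g(a),g(b))\mid g\in G\}$. It has no loops, and it is preserved by $G$ and by the operations $c$. Let $\theta$ be the transitive closure of the relation of having a common in-neighbour in $O$. Then $\theta$ is an equivalence relation, different from equality, which is also preserved by $G$ and by the operations $c$.

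Suppose that $\theta=A^2$. Then $O$ is weakly connected and vertex-transitive, and hence strongly connected. Vertices with a common in-neighbour lie in the same cyclic class of $O$, so $O$ has period~1. Thus $O$ has a closed walk $a_1,\dots,a_p$ for every large prime $p$. Applying $c$ to its edges gives the loop $(c(a_1,\dots,a_p),c(a_2,\dots,a_p,a_1))$, a contradiction.

So $\theta$ has $m$ classes with $1<m<|A|$. The group induced on $A/\theta$ satisfies the hypothesis, so its order is at most $2^{m-1}$. The kernel of this action is preserved by each $c$, by idempotence, and it has at least $m$ orbits. By the intransitive case, its order is at most $2^{|A|-m}$. Hence $|G|\le2^{|A|-1}$.
\end{proof}

For a set of relations $\Phi$ with a core retraction $\rho$ onto $A$, define
\[
\HH=\{f|_A\mid f\in\End(\Phi)\}.
\]
This set is closed under composition with endomorphisms of $\Phi$ on the left.

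\begin{lemma}\label{lem:count}
Let $\Phi$ be Taylor and contain $m$ singletons. Then every map in $\HH$ is injective, and
\[
|\HH|\le2^{d-\max\{1,m\}}\qquad\text{and}\qquad|\HH|\le2^{|A|}\,3^{d/3}.
\]
\end{lemma}

\begin{proof}
Let $G$ be the automorphism group of $\Phi|_A$. It is the set of all endomorphisms of $\Phi|_A$, so it is preserved by all polymorphisms of $\Phi|_A$. It has at least $\max\{1,m\}$ orbits. By Theorem~\ref{th:cyc} and Lemma~\ref{lem:group}, we get $|G|\le2^{|A|-\max\{1,m\}}$.

If $t\in\HH$, then $\rho\circ t\in G$. So $t$ is injective, and $|\HH|\le|G|\prod_{a\in A}s_a$, where $s_a=|\rho^{-1}(a)|$. The numbers $s_a$ add up to $d$. The two bounds now follow from $s\le2^{s-1}$ and $s\le3^{s/3}$, which hold for all positive integers $s$.
\end{proof}

Although $\rho$ need not preserve $\Gamma$, we can retain any $L$ constraints of $\Gamma$ while collapsing the domain as far as $\rho$ does.

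\begin{lemma}\label{lem:rank}
Let $\Phi=\Phi_L(\Gamma)$ have a core retraction $\rho$ onto $A$, and let $J$ be a set of at most $L$ canonical constraints of $\Gamma$. Then some $f\in\End(\Phi)$ with $|f(D)|=|A|$ satisfies $J$.
\end{lemma}

\begin{proof}
The identity satisfies $J$. Among the endomorphisms of $\Phi$ that satisfy $J$, choose $f$ with the smallest image. If $|f(D)|>|A|$, then there are distinct $x,y\in f(D)$ with $\rho(x)=\rho(y)$. The relation
\[
\{(g(x),g(y))\mid g\in\End(\Phi)\text{ satisfies }f(J)\}
\]
is defined by $\I_1(\Phi)$ together with at most $L$ atoms from $\Gamma$, so it lies in $\Phi$. It contains $(x,y)$, and hence also $(\rho(x),\rho(y))$. So some $g\in\End(\Phi)$ satisfies $f(J)$ and has $g(x)=g(y)$. Then $g\circ f$ contradicts the choice of $f$.
\end{proof}

\subsection{Proof of Result A}

\begin{proposition}\label{prop:key}
Let $\Gamma$ be hard and let $L\ge2K_2$. Define $A$ and $\HH$ as above for $\Phi=\Phi_L(\Gamma)$. Then at least one of the following holds.
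\begin{itemize}
\item[(a)] $\Gamma$ has a gadget $(W,I)$ with $|W|+|I|\le4d^{12}L$.
\item[(b)] $\Phi$ is Taylor and $|\HH|>L/2$. Moreover, there are a satisfiable instance $W_0$ over $\Gamma$ with $|W_0|\le|\HH|+3d^{12}L$, and a set $A_0$ of $|A|$ of its variables, such that the solutions of $W_0$ have at most $2|\HH|/L$ different restrictions to $A_0$, all of them injective.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hardphi}, we may assume that $\Phi$ is Taylor. For a set $X$ of constraints over $\Gamma$ whose variables are elements of $A$, let $P_X$ be the set of maps in $\HH$ that satisfy $X$. Choose $X$ such that $P=P_X$ is as small as possible subject to
\begin{equation}\label{eq:trade}
P\ne\emptyset\qquad\text{and}\qquad(|X|+1)\,|P|\le|\HH| .
\end{equation}
These conditions hold for $X=\emptyset$, so the choice is possible.

\smallskip\noindent
\textbf{Claim 1.} \emph{Some $e_0\in P$ satisfies every constraint on $A$ that is satisfied by some member of $P$.}

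If not, take a minimal family $C_1,\dots,C_m$ of such constraints with no common solution in $P$. Then $m\ge2$. Let $P_i$ be the set of members of $P$ that satisfy all of them except $C_i$. The sets $P_i$ are non-empty and pairwise disjoint, so $|P_i|\le|P|/m$ for some $i$. Adding the constraints $C_j$, $j\ne i$, to $X$ replaces $P$ by $P_i$. It preserves~\eqref{eq:trade}, because $(|X|+m)/m\le|X|+1$. This contradicts the choice of $X$.

\smallskip
Put $A_0=e_0(A)$. Let $W_0$ be the instance on the variable set $D$ with constraints $J_1\cup e_0(X)$, where $J_1$ comes from Lemma~\ref{lem:sat}. The identity is a solution of $W_0$. Every solution $f$ of $W_0$ is an endomorphism of $\Phi$ that satisfies $e_0(X)$, and so $f\circ e_0\in P$. If $|X|>L/2$, then (b) follows from~\eqref{eq:trade} and Lemma~\ref{lem:count}. Assume from now on that $|X|\le L/2$.

\smallskip\noindent
\textbf{Claim 2.} \emph{For each $e\in P$ and each set $J$ of at most $K_2$ canonical constraints of $\Gamma$, there is a map $g:D\to A_0$ that satisfies $J$ and has $g\circ e=e_0$.}

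By Lemma~\ref{lem:rank}, some $f\in\End(\Phi)$ with $|f(D)|=|A|$ satisfies $J\cup e(X)$. Then $t=f\circ e$ lies in $P$. It is injective, so it is a bijection from $A$ to $f(D)$. Put $g=e_0\circ t^{-1}\circ f$, so that $g\circ e=e_0$. For $(R,s)\in J$, the constraint $(R,t^{-1}(f(s)))$ is satisfied by $t$. By Claim~1 it is satisfied by $e_0$, which means that $g(s)\in R$.

\smallskip
Let $\Gamma_0$ be the language on $A_0$ that consists of $\Gamma|_{A_0}$ and all singletons. We show that it is hard. Suppose that it has a cyclic polymorphism $c$. Then $\Phi_K(\Gamma_0)$ is Taylor. Regard $\I_1(\Gamma)$ as an instance over $\Gamma_0$ with $d$ variables. By Claim~2 and Theorem~\ref{th:helly}, it has a solution $h:D\to A_0$. But then $c(h(x_1),\dots,h(x_p))$ is a cyclic polymorphism of $\Gamma$, a contradiction.

Proposition~\ref{prop:const} now gives a gadget $(\emptyset,I_0)$ for $\Gamma_0$ with no parameters and with $|I_0|\le K_1$. Let $U_0\subseteq A_0^3$ be the sound and complete relation that it defines. Unpin $I_0$, replacing each constant $z\in A_0$ by the variable $z$ of $W_0$, and replace each relation $R|_{A_0}$ by $R$. Call the result $I$. We show that $(W_0,I)$ is a gadget for $\Gamma$.

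Condition (G1) holds for the identity solution of $W_0$. For (G2), let $f$ be a solution of $W_0$. For each $u\in U_f$, choose a solution $h_u$ of $I$ that extends $f$ and has output $u$. The union $J$ of the sets $h_u(I)$ consists of at most $d^3K_1=K_2$ canonical constraints. Apply Claim~2 to $J$ and $e=f\circ e_0$. The resulting $g$ satisfies $g(f(z))=z$ for all $z\in A_0$. So each $g\circ h_u$ takes its values in $A_0$ and gives a solution of $I_0$. Hence $g(U_f)\subseteq U_0$, and $U_f$ is sound.

Finally, $|W_0|+|I|\le3d^{12}L+L/2+K_1\le4d^{12}L$, so (a) holds.
\end{proof}

\begin{corollary}\label{cor:weak}
A hard language that contains $m$ singletons has a gadget $(W,I)$ with $|W|+|I|\le8d^{12}(2^{d-m}+K_2)$.
\end{corollary}

\begin{proof}
Take $L=2(2^{d-m}+K_2)$ in Proposition~\ref{prop:key}. Case (b) is impossible by Lemma~\ref{lem:count}.
\end{proof}

This is already within a polynomial factor of the optimum. To remove that factor, we apply the corollary only after a third of the elements have become constants.

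\begin{proof}[Proof of Theorem~\ref{th:main}]
It remains to prove the first statement. Put $L=\lceil2^{7d/8}\rceil$. Since $6^{1/3}<2^{7/8}$, we have $L\ge2K_2$ and $L\ge2\cdot6^{d/3}$ for all sufficiently large $d$. The finitely many other values of $d$ are covered by Corollary~\ref{cor:weak}.

Apply Proposition~\ref{prop:key}. In case (a) we are done, so assume (b). By Lemma~\ref{lem:count}, we have $|\HH|\le2^{d-1}$ and $2^{|A|}3^{d/3}\ge|\HH|>6^{d/3}$. Thus $|A_0|=|A|>d/3$. For an instance $W$ that contains $W_0$, let $P(W)$ be the set of restrictions of its solutions to $A_0$. Then $|P(W_0)|\le2^d/L\le2^{d/8}$.

Let $t\in P(W_0)$. The language $\Gamma\cup\{\{t(z)\}\mid z\in A_0\}$ is hard and contains more than $d/3$ singletons. By Corollary~\ref{cor:weak}, it has a gadget with at most
\[
M=8d^{12}(2^{2d/3}+K_2)
\]
constraints. Unpinning gives a pair $(W_t,I_t)$ over $\Gamma$, with $A_0$ among its parameters, which satisfies (G1) and (G2) for the solutions of $W_t$ that extend $t$.

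We maintain a satisfiable instance $W$, initially $W_0$. Choose any $t\in P(W)$, and take a copy of $(W_t,I_t)$ that shares only the variables $A_0$ with $W$. The pair $(W\cup W_t,I_t)$ satisfies (G1). If it also satisfies (G2), then we stop.

Otherwise, $U=U_e$ is not sound for some solution $e$ of $W\cup W_t$. Introduce a new variable $v_a$ for each $a\in D$. Let $\Sigma$ consist of $W_t$ and, for each $(a,b,c)\in U$, a copy of $I_t$ with outputs $v_a,v_b,v_c$. These copies share their parameters with $W_t$, and their other variables are fresh. Then $|\Sigma|\le d^3M$. The instance $W\cup\Sigma$ is satisfiable: use $e$ and give $v_a$ the value $a$.

However, no solution $h$ of $\Sigma$ extends $t$. For if $e'$ is the restriction of such an $h$ to the parameters of $W_t$, then $U_{e'}$ is sound and $a\mapsto h(v_a)$ maps $U$ into $U_{e'}$, so that $U$ would be sound. Hence $P(W\cup\Sigma)$ is a non-empty proper subset of $P(W)$. We replace $W$ by $W\cup\Sigma$ and repeat.

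After at most $2^{d/8}$ rounds we stop with a gadget. Its second component has at most $M$ constraints, and its first has at most
\[
|W_0|+2^{d/8}d^3M\;\le\;2^{d-1}+3d^{12}L+2^{d/8}d^3M\;=\;2^{d-1}+O(2^{0.9d})
\]
constraints.
\end{proof}

\section{Result B: Optimality}\label{sec:B}

Both of our examples are hard for the same reason.

\begin{lemma}\label{lem:ex}
Let $a_i\ne b_i$ for $i=1,2,3$. If a language pp-defines the relations
\[
X=\{(b_1,a_2,a_3),(a_1,b_2,a_3),(a_1,a_2,b_3)\},\qquad
Y=\{(a_1,a_2,a_3),(b_1,b_2,b_3)\},
\]
then it is hard.
\end{lemma}

\begin{proof}
The formula $\exists y',y'',z',z'':X(x,y',z')\wedge Y(y,y',z'')\wedge Y(z,y'',z')$ defines a copy of $T$ on $\{a_1,b_1\}$. Every polymorphism therefore restricts to a projection on this set, and so it is not cyclic.
\end{proof}

\subsection{The Width of the Gap}

\begin{theorem}\label{th:tight}
For every $d\ge8$ there are a hard language $\Gamma$ on $d$ elements and a polynomial-time algorithm which, on a satisfiable instance over $\Gamma$, finds an assignment violating at most a $1/(2^{d-1}+1)$-fraction of the constraints. Hence \prob{Max CSP}$(\Gamma)$ has no wider hard gap at location~1 unless $\cc{P}=\cc{NP}$.
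\end{theorem}

\begin{proof}
Choose $n=2^\ell$ with $n\le d<2n$, and identify a subset $A$ of $D$ with $\mathbb{F}_2^\ell$. Let $\pi:D\to A$ be the identity on $A$ and injective on $D\setminus A$. Let $G$ consist of the maps $g:A\to A$ of the form
\[
g(x)_i=x_i+p_i(x_1,\dots,x_{i-1}),\qquad i=1,\dots,\ell,
\]
where the $p_i$ are arbitrary Boolean functions. Then $G$ is a permutation group of order $2^{n-1}$, the automorphism group of a complete binary tree. It is also an affine subspace of the $\mathbb{F}_2$-vector space $A^A$. Put
\[
\HH=\{t:A\to D\mid\pi\circ t\in G\}.
\]
Exactly $d-n$ fibres of $\pi$ have two elements, so $|\HH|=2^{n-1}2^{d-n}=2^{d-1}$. All members of $\HH$ are injective. We regard maps $A\to D$ as $n$-tuples and define
\[
\Gamma=\{\HH\}\cup\{D^A\setminus\{t\}\mid t\in\HH\}.
\]

Every subset of $\HH$ is an intersection of relations in $\Gamma$. Since $\ell\ge3$, there are three disjoint pairs $\{a_i,b_i\}\subseteq A$ whose elements differ only in the last coordinate. The transposition $\tau_i$ of $a_i$ and $b_i$ lies in $G\subseteq\HH$. Projecting $\{\tau_1,\tau_2,\tau_3\}$ and $\{\mathrm{id},\tau_1\tau_2\tau_3\}$ onto the positions $a_1,a_2,a_3$ gives the relations $X$ and $Y$ of Lemma~\ref{lem:ex}. So $\Gamma$ is hard.

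Consider a satisfiable instance with variable set $V$, and view its scopes as maps $s:A\to V$. Let $\beta$ be the fraction of constraints whose relation is $\HH$. A constant assignment violates only these constraints.

For a second candidate, use Gaussian elimination to find $h:V\to A$ with $h\circ s\in G$ for all constraints $(\HH,s)$. Such an $h$ exists, since we may compose a solution with $\pi$. For each $t\in\HH$, the assignment $t\circ h$ satisfies all constraints $(\HH,s)$. It violates $(D^A\setminus\{t'\},s)$ only if $t\circ h\circ s=t'$. In that case $h\circ s$ is a permutation of $A$, and $t$ is determined. So each of the remaining constraints is violated for at most one $t$, and the best $t$ violates at most a $(1-\beta)2^{1-d}$-fraction of all constraints.

The algorithm returns the better of the two candidates, and
\[
\min\{\beta,(1-\beta)2^{1-d}\}\le\frac1{2^{d-1}+1}.\qedhere
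\]
\end{proof}

\subsection{The Number of Occurrences}

\begin{proposition}
Let $d\ge6$ and $n=\lfloor d/2\rfloor$. There is a hard language $\Gamma'$ on $d$ elements such that \prob{CSP}$(\Gamma')$-$k$ is in \cc{P} whenever $k\le2^n/(\mathrm{e}n)$.
\end{proposition}

\begin{proof}
Take disjoint pairs $\{a_i,b_i\}$ for $i\in[n]$, let $\Pi$ be their product, and put $\Gamma'=\{\Pi\setminus\{t\}\mid t\in\Pi\}$. Every proper subset of $\Pi$ is an intersection of relations in $\Gamma'$, so Lemma~\ref{lem:ex} applies.

An instance is unsatisfiable if some variable occurs both in position $i$ of a scope and in position $j\ne i$ of a scope. Otherwise, give each variable a random value from the pair belonging to its position. Each constraint is violated with probability $2^{-n}$ and shares variables with fewer than $nk$ others. Since $\mathrm{e}\,2^{-n}nk\le1$, the Lov\'asz Local Lemma~\cite{AlonSpencer} shows that the instance is satisfiable.
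\end{proof}

This completes the proof of Result~B. The factor $r$ in the occurrence bound of Result~A cannot be dropped either. By Hall's theorem, an $r$-SAT instance with at most $r$ occurrences of each variable is always satisfiable~\cite{Tov}.

\section{Conclusions and Future Work}\label{sec:concl}

Assuming $\cc{P}\ne\cc{NP}$, we have shown that the narrowest hard gap at location~1 among the \cc{NP}-hard languages on $d$ elements has width $(2+o(1))2^{-d}$. This concerns the worst language on a given domain. It does not determine the exact threshold of an individual language.

Several quantitative questions remain. The difference $1/\epsilon(d)-2^{d-1}$ lies between 1 and $O(2^{0.9d})$, and we do not know its order of growth. The number of constraints per variable needed in the worst case is $2^{\Theta(d)}$, but we have not determined the base of the exponential. Finally, for languages with all singletons our width is quasi-polynomially small in $d$, whereas $d$-colouring with constants suggests only a polynomial loss. A bound in Theorem~\ref{th:helly} that is polynomial in both $n$ and $d$ would give a gap of width $d^{-O(1)}$ for all such languages.

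\end{document}
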